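\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\bB}{\bar B}

\begin{document}

\title[Euler--Maxwell system with Coulomb friction]{Global solutions and the sharp stability index for a two-fluid Euler--Maxwell system with Coulomb friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-fluid Euler--Maxwell system of a fully ionized plasma on the three-dimensional torus. The only dissipation is the friction between ions and electrons, which conserves the total momentum. For almost every mean magnetic field we prove that small perturbations in $H^s$, $s>7$, with no restriction on the vorticity, generate global solutions converging to a uniform state. For $5/2<s\le7$ the equilibrium is nonlinearly unstable in $H^s$. More generally, we determine the critical Sobolev index for every mean field in terms of its Diophantine exponent. The stability proof rests on a frequency-wise decay estimate of regularity-loss type. The slowest modes obey a Darcy law for the electric current, which we justify for the nonlinear system. The method also shows that, on almost every flat torus, the Shizuta--Kawashima condition for partially dissipative hyperbolic systems is needed at only one nonzero frequency.
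\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The global theory of rotational smooth flows for the two-fluid Euler--Maxwell system has been built on a drag term in each momentum equation. Such terms describe collisions with a background at rest, such as a neutral gas or a crystal lattice. A fully ionized plasma has no such background. Its ions and electrons exchange momentum with each other \cite{Br}, and a common motion of the two fluids meets no friction at all. To our knowledge it has been open whether this mechanism can produce global smooth solutions for general small data in three dimensions. We answer the question for periodic magnetized plasmas, and we find how much regularity stability requires.

Let $\T^3=(\R/2\pi\Z)^3$, with measure normalized to one. In suitable units the ions $(\al=i)$ and the electrons $(\al=e)$ obey
\begin{equation}\label{EM}
\left\{\begin{aligned}
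&\partial_tn_\al+\nabla\cdot(n_\al u_\al)=0,\\
&m_\al n_\al(\partial_tu_\al+u_\al\cdot\nabla u_\al)+\nabla p_\al(n_\al)\\
&\qquad\qquad=q_\al n_\al(E+u_\al\times B)-q_\al\nu n_in_e(u_i-u_e),\\
&\partial_tE-\nabla\times B=-(n_iu_i-n_eu_e),\qquad \partial_tB+\nabla\times E=0,\\
&\nabla\cdot E=n_i-n_e,\qquad\nabla\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $q_i=1$ and $q_e=-1$, the masses $m_\al$ and the friction coefficient $\nu$ are positive constants, and the pressures are smooth with $p_\al'>0$. Put
\[
T_\al=p_\al'(1),\qquad T=T_i+T_e,\qquad m=m_i+m_e.
\]
We assume only that sound is slower than light, that is, $c_s:=\sqrt{T/m}<1$.

Fix $\bB\in\R^3$. Initial data $[n_{\al0},u_{\al0},E_0,B_0]$ are called \emph{admissible} if
\[
\nabla\cdot E_0=n_{i0}-n_{e0},\qquad\nabla\cdot B_0=0,\qquad\int n_{\al0}=1,\qquad\int B_0=\bB .
\]
These relations are preserved in time. So is the total momentum, which selects a drift velocity $w\in\R^3$ through
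\begin{equation}\label{drift}
mw+\bB\times(w\times\bB)=\int\Big(\sum_\al m_\al n_{\al0}u_{\al0}+E_0\times B_0\Big).
\end{equation}
The perturbation and its expected limit are
\[
W=[n_\al-1,u_\al,E,B-\bB],\qquad W_\infty=[0,w,-w\times\bB,0].
\]
We write $u=(m_iu_i+m_eu_e)/m$ and $j=u_i-u_e$, and we let $\PP$ be the orthogonal projection onto divergence-free fields of mean zero. For $r\in\R$ set
\[
\cD_r=\Big\{\bB\in\R^3:\ \inf_{0\ne k\in\Z^3}|k|^r|k\cdot\bB|>0\Big\}.
\]
By the theorems of Dirichlet and Khintchine--Groshev \cite{Sp}, $\cD_r$ is empty for $r<2$, has measure zero for $r=2$, and has full measure for $r>2$. We prove two complementary theorems.

\begin{theorem}\label{thm.stab}
Let $\bB\in\cD_r$, $\ell=2r+2$ and $s>2r+3$. There are $\eps_0,C>0$ such that admissible data with $\eps:=\|W_0\|_{H^s}\le\eps_0$ generate a unique global solution $W\in C([0,\infty);H^s)$ of \eqref{EM}, and
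\begin{equation}\label{rate}
\|W(t)-W_\infty\|_{H^\sigma}\le C\eps(1+t)^{-\frac{s-\sigma}{\ell}},\qquad0\le\sigma\le s.
\end{equation}
If $s>6\ell$, then also
\begin{equation}\label{darcy}
\|j\|_{L^2}\le C\eps(1+t)^{-\frac s\ell-\frac12},\qquad
\|\nu j-\PP(u\times\bB)\|_{L^2}\le C\eps(1+t)^{-\frac s\ell-1}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm.inst}
Let $s=2r+3>5/2$ and $\bB\notin\cD_r$. For every $\eps>0$ there are smooth admissible data with $\|W_0\|_{H^s}\le\eps$ whose solution satisfies $\|W(t)\|_{H^s}>1/\eps$ at some time in its interval of existence.
\end{theorem}

Say that the equilibrium is \emph{stable in $H^s$} if sufficiently small admissible data in $H^s$ give global solutions that stay in any prescribed $H^s$ neighbourhood of it. The two theorems have the following consequence.

\begin{corollary}
Let $s>5/2$ and $s_*=3+2\inf\{r:\bB\in\cD_r\}\in[7,\infty]$. The equilibrium is stable in $H^s$ if $s>s_*$ and unstable if $s<s_*$. For almost every $\bB$, it is stable in $H^s$ if and only if $s>7$.
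\end{corollary}

Some comments are in order. First, no viscosity, external drag, symmetry or irrotationality is assumed. The field may be arbitrarily weak, and the two species may have the same mass and pressure law, as in an electron--positron plasma.

Second, when both species feel a drag, the linearized system loses derivatives in its decay estimates, but small data in $H^3$ already give global bounded solutions \cite{DLZ}. For \eqref{EM} the loss has a nonlinear effect: whatever $\bB$ is, stability fails for all $5/2<s<7$.

Third, the nonlinear part of the stability proof applies to general systems. The classical global existence theorems for partially dissipative balance laws \cite{HN,Yo} require the Shizuta--Kawashima condition \cite{SK} at every nonzero frequency. This often fails in several dimensions, and \cite{BZ,MN} look for substitutes. Theorem \ref{thm.gen} shows that on almost every torus one frequency is enough, also for the non-symmetric relaxations considered in \cite{UDK}.

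Finally, we say what is not proved. We do not treat the whole space, or the endpoint $s=s_*$ when the infimum defining $s_*$ is attained. Theorem \ref{thm.inst} gives growth of norms and does not assert blow-up. Blow-up does occur in some resonant cases. If $m_i=m_e$, $p_i=p_e=n^2$ and $\bB$ is parallel to a coordinate axis, then one-dimensional Euler flows along that axis solve \eqref{EM}, and they form shocks from small data \cite{Lax}.

Our starting point is the work of Duan, Liu and Zhu \cite{DLZ} on the system with drag. They split the linearized system into longitudinal and transversal parts, follow the dissipation through the couplings one frequency at a time, and identify the slow dynamics by Darcy's law. We apply this scheme when only the current is damped. Darcy's law then determines the current from the common velocity, and the resulting Lorentz force damps that velocity at the rate $|k\cdot\bB|^2/|k|^2$. We obtain this rate, without any additional loss, by a direct elimination in the resolvent equation. To reach the exact index we use that small divisors are sparse, an observation of R\"ussmann \cite{Ru}. For the instability we construct a long-lived shear flow and let it mix a second, much shorter wave. The mixing mechanism is that of the Euler flows of DiPerna and Majda \cite{DM}.

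We mention the closest earlier results. For the Euler--Maxwell system with drag on every moving species, see \cite{Du,DLZ0,DLZ,Pe,UWK}. Without collisions, global solutions on $\R^3$ are known when the generalized vorticities vanish \cite{GM,GIP}, and \cite{IL} gives a long but finite lifespan for one fluid with vorticity. Choi, Tang and Zou \cite{CTZ} recently treated a bipolar Euler--Poisson system in which one fluid has a drag and the other is pressureless and irrotational. Diophantine background fields were introduced in magnetohydrodynamics by Chen, Zhang and Zhou \cite{CZZ}; see \cite{QWXZ,WZ,XJL} for later work. Those models contain viscosity, magnetic diffusion or drag, and the papers give sufficient conditions on the regularity. Like them, we combine a high-order energy bound with low-order decay, in the manner of \cite{GT}.

Section \ref{s2} explains the index $2r+3$ by a formal computation, and Section \ref{s3} treats the linearized system. Theorems \ref{thm.stab} and \ref{thm.inst} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} deals with general systems.

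\medskip
\noindent{\it Notations.} We write $\|\cdot\|_s$ for the $H^s$ norm, $\|\cdot\|=\|\cdot\|_0$, $\hat f(k)$ for Fourier coefficients, and $\langle k\rangle=(1+|k|^2)^{1/2}$. The dot product is bilinear and $(\cdot|\cdot)$ is Hermitian. The positive constants $C,\lambda$ may change from line to line. For $k\ne0$ we put
\[
K=|k|,\qquad\om=k/K,\qquad\beta=|\om\cdot\bB|,\qquad z=\om\times\bB,
\]
and we split vectors as $f=f_\parallel\om+f_\perp$, with $f_\parallel=\om\cdot f$. We use repeatedly that
\begin{equation}\label{cross}
(f\times\bB)_\parallel=-f_\perp\cdot z,\qquad(f\times\bB)_\perp=f_\parallel z+(\om\cdot\bB)\,f\times\om .
\end{equation}

\section{Formal derivation of Darcy's law and the critical index}\label{s2}

Nothing in this section is used in the proofs. Linearize \eqref{EM} at the state of rest. The sum and a weighted difference of the momentum equations are
\begin{align*}
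m\,\partial_tu+\nabla P&=j\times\bB,\\
\tfrac{m_im_e}{m}\partial_tj+\nabla P'&=E+u\times\bB+\tfrac{m_e-m_i}{m}j\times\bB-\nu j,
\end{align*}
where $P$ and $P'$ are linear combinations of the densities. In a slow motion $u$ and $j$ are nearly divergence-free, while $E$ and $j\times\bB$ are nearly gradients. Neglecting inertia in the second equation gives
\[
\nu j=u\times\bB-\nabla\phi,\qquad\nabla\cdot j=0.
\]
This is Darcy's law for the current, driven by the force $u\times\bB$. Inserting it in the first equation and using \eqref{cross}, we find
\[
\partial_t\hat u(k)=-\frac{\beta^2}{m\nu}\,\hat u(k).
\]
This diffusion along field lines is the Joule damping known from liquid metals \cite{SM}.

A flow of frequency $k$ and size $\eps$ in $H^s$ has shear rate $\eps K^{1-s}$. It is damped before it turns over if $\beta^2\gtrsim K^{1-s}$. This holds for all $k$ exactly when $\bB\in\cD_r$ with $s=2r+3$.

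\section{Decay structure of the linearized system}\label{s3}

\subsection{The equations in the drifting frame}
The damping degenerates, so the drift cannot be treated as an error term. We assume $|w|\le w_0$, where $w_0\le1/2$ is a small constant fixed in Lemma \ref{lem.res}. All estimates will be uniform in $w$. Evaluate the unknowns at $(t,x+wt)$ and put
\[
U=[\rho_\al,v_\al,D,b]=W-W_\infty,\qquad\cE=D+w\times b,\qquad\cH=b-w\times D.
\]
Then $j=v_i-v_e$, and we set $v=(m_iv_i+m_ev_e)/m$. System \eqref{EM} becomes
\begin{equation}\label{ref}
\left\{\begin{aligned}
&\partial_t\rho_\al+\nabla\cdot(n_\al v_\al)=0,\\
&m_\al(\partial_t+v_\al\cdot\nabla)v_\al+\frac{p_\al'(n_\al)}{n_\al}\nabla\rho_\al
=q_\al\Big(\cE+v_\al\times(\bB+b)-\nu\frac{n_in_e}{n_\al}j\Big),\\
&\partial_tD-\nabla\times\cH=-(n_iv_i-n_ev_e),\qquad\partial_tb+\nabla\times\cE=0,
\end{aligned}\right.
\end{equation}
with the constraints $\nabla\cdot D=\rho_i-\rho_e$ and $\nabla\cdot b=0$, which \eqref{ref} propagates. It has the form
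\begin{equation}\label{abs}
\partial_tU+\sum_pA_p(U)\partial_pU=Q(U),\qquad Q(0)=0,
\end{equation}
and the following property.
\begin{itemize}
\item[(S)] There is a smooth, symmetric, positive definite matrix $S(U)$ such that every $S(U)A_p(U)$ is symmetric and $S(0)Q'(0)V\cdot V\le0$ for all real $V$.
\end{itemize}
Indeed, take for $S$ the matrix of the quadratic form
\[
\sum_\al\Big(\frac{p_\al'(n_\al)}{n_\al}\rho_\al^2+m_\al n_\al|v_\al|^2\Big)+|D|^2+|b|^2-2w\cdot(D\times b),
\]
whose electromagnetic block maps $[D,b]$ to $[\cE,\cH]$. The linearized operator $M$ has symbol $M(k)=Q'(0)-\ii\sum_pk_pA_p(0)$, and
\begin{equation}\label{diss}
\operatorname{Re}\,(S(0)M(k)U\,|\,U)=-\nu|j|^2.
\end{equation}

The following complex subspaces are invariant under the corresponding $M(k)$:
\begin{align*}
X_k&=\{\ii k\cdot D=\rho_i-\rho_e,\ k\cdot b=0\},\qquad k\ne0,\\
X_0&=\{\rho_i=\rho_e=0,\ b=0,\ mv+D\times\bB=0\}.
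\end{align*}
For admissible data $\rho_\al$ and $b$ have mean zero. Conservation of momentum and \eqref{drift} give
\[
\int(mv+D\times\bB)=-\int\Big(\sum_\al m_\al\rho_\al v_\al+D\times b\Big).
\]
Hence the nonlinear solution satisfies
\begin{equation}\label{constr}
\hat U(t,k)\in X_k\quad(k\ne0),\qquad\operatorname{dist}(\hat U(t,0),X_0)\le C\|U(t)\|^2.
\end{equation}

Put $P=T_i\rho_i+T_e\rho_e$, $m_*=m_im_e/m$, $T_*=T_iT_e/T$ and $\mu=(T_im_e-T_em_i)/m$. On $X_k$, $k\ne0$, the norm $|U|$ is uniformly equivalent to $|P|+|v|+|j|+K|D_\parallel|+|D_\perp|+|b|$, and the equation $\partial_tU=M(k)U$ reads
\begin{align}
&\partial_tP+\ii k\cdot(Tv+\mu j)=0,\qquad m\partial_tv+\ii kP=j\times\bB,\label{fl}\\
&m_*\partial_tj+\ii k\tfrac\mu TP-T_*K^2D_\parallel\om=\cE+v\times\bB+\tfrac{m_e-m_i}mj\times\bB-\nu j,\label{ohm}\\
&\partial_tD-\ii k\times\cH=-j,\qquad\partial_tb+\ii k\times\cE=0.\label{mx}
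\end{align}
The slow variable is the transversal momentum $\Omega=mv_\perp+D_\parallel z$. By \eqref{cross},
\begin{equation}\label{slow}
\partial_t\Omega=(\om\cdot\bB)\,j\times\om .
\end{equation}

\subsection{Estimates at a fixed frequency}
We pass from resolvent bounds to decay by an argument from control theory \cite{BuZ,Mi}.

\begin{lemma}\label{lem.obs}
Let $M$ be an operator on a finite-dimensional Hilbert space with $\mathsf d(U):=-\operatorname{Re}(MU|U)\ge0$. Let $\mathcal O$ be linear and $\Lambda\ge1$. Suppose that for all $U$ and all $\tau\in\R$,
\[
|U|^2\le\Lambda\big(|(\ii\tau-M)U|^2+\mathsf d(U)\big)+|\mathcal OU|^2.
\]
Then every solution of $U'=MU$ satisfies
\[
t|U(t)|^2\le11\Lambda|U(0)|^2+2\int_0^t|\mathcal OU|^2dt',\qquad t\ge1.
\]
If $\mathcal O=0$, then $|e^{tM}|\le2e^{-t/(64\Lambda)}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $\chi(t')=\sin(\pi t'/t)$ on $[0,t]$ and $\chi=0$ elsewhere. Then $(\partial_{t'}-M)(\chi U)=\chi'U$. Apply the hypothesis to the Fourier transform of $\chi U$ in time. Plancherel's theorem gives
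\[
\int\chi^2|U|^2\le\Lambda\int\big(\chi'^2|U|^2+\chi^2\mathsf d(U)\big)+\int\chi^2|\mathcal OU|^2.
\]
Now $|U|$ is nonincreasing, $\int\chi^2=t/2$, $\int\chi'^2\le\pi^2/2$ and $\int_0^t\mathsf d(U)\le|U(0)|^2/2$. This proves the first claim. If $\mathcal O=0$, the norm is at least halved in each interval of length $44\Lambda$.
\end{proof}

\begin{lemma}\label{lem.res}
There are $w_0,C>0$ with the following property. Let $|w|\le w_0$, let $0\ne k\in\Z^3$ have $\beta\ne0$ and $z\ne0$, and let $U\in X_k$, $\tau\in\R$. Put $\delta=|(\ii\tau-M(k))U|+|j|$. Then
\begin{equation}\label{res}
|U|\le C\Big(\frac K{|z|}+\frac1\beta\Big)\delta,\qquad|U|\le C\frac K{|z|}\delta+C|\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
Choose $C_0\ge1$ with $|M(k)|\le C_0K/2$. If $|\tau|\ge C_0K$ then $|U|\le2\delta$, so assume $|\tau|\le C_0K$. Equations \eqref{fl}--\eqref{mx} hold with $\partial_t$ replaced by $\ii\tau$, up to errors $O(\delta)$. In particular,
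\begin{equation}\label{f0}
|\tau|\,(|v_\perp|+|D_\parallel|)\le C\delta .
\end{equation}
Put $c_1=(1+c_s)/2$, so that $c_s<c_1<1$. The longitudinal part of \eqref{fl} is
\begin{equation}\label{ac}
\tau P+TKv_\parallel=O(K\delta),\qquad KP+m\tau v_\parallel=O(\delta).
\end{equation}
Its determinant is $m(\tau^2-c_s^2K^2)$. Therefore
\begin{equation}\label{f1}
|P|+|v_\parallel|\le C\delta\qquad\text{if }|\tau|\le c_sK/2\ \text{ or }\ |\tau|\ge c_1K.
\end{equation}
The transversal part of \eqref{mx} gives
\[
K(|b|-|w||D|)\le|\tau||D_\perp|+C\delta,\qquad K(|D_\perp|-|w||b|)\le|\tau||b|+C\delta.
\]
Taking $w_0\le(1-c_1)/2$ and adding, we get
\begin{equation}\label{f2}
|b|+|D_\perp|\le C(|w||D_\parallel|+\delta/K)\qquad\text{if }|\tau|\le c_1K.
\end{equation}

\emph{Case 1: $|\tau|\le c_sK/2$.} By \eqref{cross}, \eqref{f1} and \eqref{f2}, the longitudinal part of \eqref{ohm} is
\[
(1+T_*K^2)D_\parallel=v_\perp\cdot z+O(|w|^2|D_\parallel|+K\delta).
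\]
Fix $w_0$ so small that the error is at most $|D_\parallel|+CK\delta$. Then $K|D_\parallel|\le C(|v_\perp|+\delta)$, and hence $|U|\le C(|v_\perp|+\delta)$. The same equation gives
\[
\operatorname{Re}(\Omega|v_\perp)\ge m|v_\perp|^2+T_*K^2|D_\parallel|^2-CK\delta|D_\parallel|\ge m|v_\perp|^2-C\delta^2.
\]
Thus $|U|\le C(|\Omega|+\delta)$. Next, \eqref{f0} and \eqref{f2} imply $|\tau||b|\le C\delta$, so $|\cE_\perp|\le C\delta$ by \eqref{mx}. The transversal part of \eqref{ohm} and \eqref{cross} now yield
\[
\beta|v_\perp|\le C(1+|\tau|)\delta.
\]
Use this for $|\tau|\le1$, and \eqref{f0} for $|\tau|\ge1$. In both cases $\beta|v_\perp|\le C\delta$, so $|U|\le C\delta/\beta$.

\emph{Case 2: $c_sK/2\le|\tau|\le c_1K$.} By \eqref{f0} and \eqref{f2},
\[
|v_\perp|+K|D_\parallel|+|D_\perp|+|b|\le C\delta.
\]
The transversal part of \eqref{ohm} gives $|z||v_\parallel|\le CK\delta$, and \eqref{ac} gives $|P|\le C(|v_\parallel|+\delta)$. Hence $|U|\le CK\delta/|z|$.

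\emph{Case 3: $|\tau|\ge c_1K$.} By \eqref{f0} and \eqref{f1}, $|P|+|v|+K|D_\parallel|\le C\delta$. Then \eqref{ohm} gives $|\cE|\le CK\delta$, and the second equation of \eqref{mx} gives $|b|\le CK\delta$. Since $D=\cE-w\times b$, we obtain $|U|\le CK\delta$.

As $|z|\le|\bB|$, both inequalities in \eqref{res} hold in each case.
\end{proof}

Apply Lemma \ref{lem.obs} on $X_k$, with the inner product defined by $S(0)$. In view of \eqref{diss} and \eqref{res},
\begin{equation}\label{pt}
\big|e^{tM(k)}|_{X_k}\big|\le Ce^{-\lambda\eta(k)t},\qquad\eta(k)=\min\{\beta^2,\ |z|^2K^{-2}\}.
\end{equation}
On $X_0$ the matrix $M(0)$ does not depend on $w$. An eigenvector with purely imaginary eigenvalue has $j=0$ by \eqref{diss}. Ohm's law \eqref{ohm}, whose gradient terms are absent for $k=0$, then gives $D=-v\times\bB$. Thus $mv+\bB\times(v\times\bB)=0$, and the vector vanishes. So $e^{tM(0)}$ decays exponentially on $X_0$.

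\subsection{Summation of the small divisors}
For the rest of this section and in Section \ref{s4}, let $\bB\in\cD_r$. Then $r\ge2$ and $\ell=2r+2\ge6$.

Given $k\ne0$, the pigeonhole principle applied to $l\mapsto l\cdot k$ on a cube of side $CK^{1/2}$ provides $0\ne l\in\Z^3$ with $l\cdot k=0$ and $|l|\le CK^{1/2}$. Since $\lambda|l|^{-r}\le|l\cdot\bB|\le|l||z|$, we get
\begin{equation}\label{z}
|z|\ge\lambda K^{-(r+1)/2},\qquad K^2|z|^{-2}\le CK^{r+3}.
\end{equation}

\begin{lemma}\label{lem.sum}
If $2\sigma>\ell$, then
\begin{equation}\label{H}
\sum_k\langle k\rangle^{-2\sigma}\big|e^{tM(k)}|_{X_k}\big|^2\le C(1+t)^{-2\sigma/\ell}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R\ge1$ and $\vartheta>1$. The numbers $k\cdot\bB$ with $|k|\le R$ are $\lambda R^{-r}$-separated on a line. By \eqref{z}, the vectors $k\times\bB$ are $\lambda R^{(1-r)/2}$-separated in a plane. Both families contain the origin. Hence
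\begin{align*}
\sum_{0<|k|\le R}\eta(k)^{-\vartheta}
&\le\sum_{0<|k|\le R}\Big(\frac{R^{2\vartheta}}{|k\cdot\bB|^{2\vartheta}}+\frac{R^{4\vartheta}}{|k\times\bB|^{2\vartheta}}\Big)\\
&\le C(R^{\ell\vartheta}+R^{(r+3)\vartheta})\le CR^{\ell\vartheta}.
\end{align*}
By \eqref{pt}, the shell $R/2<|k|\le R$ contributes at most $C_\vartheta R^{-2\sigma}(R^\ell/t)^\vartheta$ to \eqref{H}. For $t\ge1$ sum over dyadic $R$, taking $\vartheta>2\sigma/\ell$ when $R^\ell\le t$ and $1<\vartheta<2\sigma/\ell$ otherwise. For $t\le1$ use $2\sigma>3$.
\end{proof}

The next lemma gives the extra decay behind Darcy's law.

\begin{lemma}\label{lem.der}
Let $0<\vartheta<1/(r+3)$. If $t\ge1$ and $|k|\le t^\vartheta$, then
\[
\big|M(k)e^{tM(k)}|_{X_k}\big|\le C/t.
\]
\end{lemma}

\begin{proof}
We may assume that $k\ne0$ and that $t$ is large. Put $2\kappa=1-\vartheta(r+3)$ and fix an integer $J\ge2/\kappa$. Let $U(t')$ be a solution in $X_k$ with $|U(0)|=1$. Then $V=MU$ is also a solution. By \eqref{slow}, its slow variable is bounded by $\beta|j|$, where $j$ is the current of $U$.

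Apply Lemma \ref{lem.obs} to $V$ on $[t'/2,t']$, for $2^{-J}t\le t'\le t$. The second inequality in \eqref{res}, together with \eqref{z} and \eqref{diss}, gives
\[
t'|V(t')|^2\le CK^{r+3}|V(t'/2)|^2+C\beta^2|U(t'/2)|^2.
\]
By \eqref{pt}, the last term is at most $C\beta^2(e^{-\lambda\beta^2t}+e^{-\lambda t^{2\kappa}})\le C/t$. So
\[
|V(t')|\le Ct^{-\kappa}|V(t'/2)|+C/t.
\]
Iterate $J$ times and use $|V|\le CK\le Ct$.
\end{proof}

\section{Asymptotic stability of the nonlinear system}\label{s4}

\subsection{Global existence and decay}
We use the classical local theory of symmetrizable hyperbolic systems; see \cite{Ka} and \cite[Chapter 16]{Ta}. On a flat $d$-dimensional torus, data in $H^s$, $s>d/2+1$, with values in the state space generate a unique maximal solution in $C([0,t_*);H^s)$. It is smooth if the data are smooth. It is global if it stays bounded in $H^s$ and its values stay in a compact subset of the state space.

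We state the nonlinear argument in a form that also serves in Section \ref{s6}.

\begin{proposition}\label{prop}
Consider a system \eqref{abs} with property {\rm(S)} on a flat $d$-dimensional torus. Let $\ell>0$ and $s>1+\max\{d/2,\ell\}$. Suppose that \eqref{H} holds for $\sigma=s-2,s-1,s$, with subspaces $X_k$ invariant under $M(k)$. Let $U$ be a maximal solution satisfying \eqref{constr} as long as it is small in $H^s$. If $\eps=\|U(0)\|_s$ is small enough, then $U$ is global and
\begin{equation}\label{concl}
\|U(t)\|_s\le C\eps,\qquad\|U(t)\|_{L^\infty}\le C\eps(1+t)^{-s/\ell}.
\end{equation}
The constants depend only on the torus, on $s$ and $\ell$, on the constants in \eqref{constr} and \eqref{H}, and on bounds for $S^{\pm1},A_p,Q$ and their derivatives near $0$.
\end{proposition}

\begin{proof}
\emph{Step 1. The energy inequality.} Let $U_s=\langle\nabla\rangle^sU$. While $U$ is small, the Kato--Ponce commutator estimate and Moser's inequalities give
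\[
\partial_tU_s+\sum_pA_p(U)\partial_pU_s=Q'(0)U_s+G,\qquad\|G\|\le C\|U\|_{W^{1,\infty}}\|U\|_s.
\]
By (S), the energy $\mathsf E_s=\int S(U)U_s\cdot U_s$ therefore satisfies
\begin{equation}\label{en}
\frac d{dt}\mathsf E_s\le C\|U\|_{W^{1,\infty}}\mathsf E_s.
\end{equation}
As usual, this computation is justified by mollification. Choose $C_1\ge1$ with $C_1^{-1}\|U\|_s^2\le\mathsf E_s\le C_1\|U\|_s^2$. We work on a time interval on which $\|U\|_s\le2C_1\eps$.

\emph{Step 2. Removal of the conserved modes.} Write \eqref{abs} as $\partial_tU=MU+N$. For $\sigma>1$, Bony's decomposition \cite[Chapter 2]{BCD} gives
\[
\|f\nabla g\|_{\sigma-1}\le C(\|f\|_{L^\infty}\|g\|_\sigma+\|g\|_{L^\infty}\|f\|_\sigma),
\]
so $\|N\|_{\sigma-1}\le C\|U\|_{L^\infty}\|U\|_\sigma$. Let $\Pi$ project each Fourier coefficient orthogonally onto $X_k$, and let $Y=\Pi U$. By \eqref{constr}, $U-Y$ is constant in $x$ and of size $O(\|U\|^2)$. Thus $\|U\|_{L^\infty}\le2\|Y\|_{L^\infty}$. With $\tilde N=\Pi N+\Pi M(U-Y)$ we have
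\begin{equation}\label{duh}
\begin{gathered}
Y(t)=e^{tM/2}Y(t/2)+\int_{t/2}^te^{(t-t')M}\tilde N(t')\,dt',\\
\|\tilde N\|_{\sigma-1}\le C\|U\|_{L^\infty}\|U\|_\sigma,\qquad1<\sigma\le s.
\end{gathered}
\end{equation}

\emph{Step 3. Decay.} Put $y_p(t)=\sum_k\langle k\rangle^p|\hat Y(t,k)|$ for $p=0,1$. By \eqref{duh}, \eqref{H} and the Cauchy--Schwarz inequality,
\[
y_p(t)\le C\eps(1+t)^{-\frac{s-p}\ell}+C\eps\int_{t/2}^t(1+t-t')^{-\frac{s-1-p}\ell}y_0(t')\,dt'.
\]
For $p=0$ the kernel is integrable, because $s-1>\ell$. Taking the supremum of $(1+t)^{s/\ell}y_0(t)$ and absorbing the last term, we get $y_0\le C\eps(1+t)^{-s/\ell}$. For $p=1$ the integral of the kernel is at most $C(1+t)^{1/\ell}$. Therefore
\[
\|U(t)\|_{W^{1,\infty}}\le Cy_1(t)\le C\eps(1+t)^{-(s-1)/\ell}.
\]
This is integrable in time, so \eqref{en} gives $\|U\|_s\le C_1e^{C\eps}\eps\le\frac32C_1\eps$. A continuity argument completes the proof.
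\end{proof}

We apply the proposition to \eqref{ref}. By \eqref{drift}, $|w|+\|U(0)\|_s\le C\|W_0\|_s$, so $|w|\le w_0$ for small data. The hypothesis $s>2r+3$ means $s>\ell+1$. It implies $2(s-2)>\ell$, so Lemma \ref{lem.sum} applies. We obtain global existence and \eqref{concl}, and \eqref{rate} follows by interpolation.

\subsection{Rate of convergence to Darcy's law}
Let $s>6\ell$. We claim that
\begin{equation}\label{MU}
\|MU(t)\|\le C\eps(1+t)^{-s/\ell-1}.
\end{equation}
It suffices to consider $t\ge2$. Since $r\ge2$, we have $s>\ell(r+4)/(r-1)$. This allows us to choose $\vartheta<1/(r+3)$ with $(s-1)\vartheta\ge s/\ell+1$.

Apply $M$ to \eqref{duh}. In the first term, the frequencies $|k|\le(t/2)^\vartheta$ contribute at most $Ct^{-1}\|U(t/2)\|$, by Lemma \ref{lem.der}. The other frequencies contribute at most $Ct^{-(s-1)\vartheta}\|U(t/2)\|_s$. The integral is bounded by
\[
C\int_{t/2}^t\|\tilde N\|_1\,dt'\le C\eps^2t^{1-(2s-2)/\ell}\le C\eps^2t^{-s/\ell-1}.
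\]
As $\|M(U-Y)\|\le C\|U\|^2$, this proves \eqref{MU}.

By \eqref{diss}, $\nu\|j\|^2\le C\|MU\|\|U\|$, which gives the first estimate in \eqref{darcy}. For the second, fix $k\ne0$ and put $g=|M(k)\hat U|$. The vector $\hat U$ satisfies \eqref{fl}--\eqref{mx} with every time derivative replaced by a term $O(g)$. From \eqref{fl} and \eqref{mx},
\[
|(\hat j\times\bB)_\perp|+|\hat j_\parallel|+|\hat\cE_\perp|\le Cg.
\]
The transversal part of \eqref{ohm} then gives $|\nu\hat j-(\hat v\times\bB)_\perp|\le Cg$. For $k=0$, the equation for $D$ gives $|\hat j|\le g$. Hence $\|\nu j-\PP(v\times\bB)\|\le C\|MU\|$. Since $\PP$ annihilates constants and commutes with translations, Theorem \ref{thm.stab} is proved.\qed

\section{Instability up to the critical index}\label{s5}

In this section we use \eqref{ref} with $w=0$, so that $U=W$.

\subsection{A comparison estimate}
A force acting oppositely on the two species does work only against the current. It can therefore be absorbed by the friction, and this lets us tolerate much larger errors of that form.

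\begin{lemma}\label{lem.comp}
Let $0<a\le\gamma$ be small and let $\theta,C_2>0$. On $[0,\theta/\gamma]$, let $U$ be a smooth solution of \eqref{ref}. Let $\bar U$ solve \eqref{ref} up to an error $q_\al f$ in the momentum equations and a further error $\mathcal R$ in all equations. Suppose that both are bounded by $C_2a$, with gradients bounded by $C_2\gamma$. Then, on that interval,
\[
\|(U-\bar U)(t)\|^2\le C\Big(\|(U-\bar U)(0)\|^2+\int_0^{\theta/\gamma}\big(\|f\|^2+\gamma^{-1}\|\mathcal R\|^2\big)dt'\Big),
\]
where $C$ is independent of $a$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $R=U-\bar U$, with current $j_R$. Up to the two errors,
\[
\partial_tR+\sum_pA_p(U)\partial_pR=Q'(0)R+O(\gamma|R|).
\]
Moreover $S(U)=S(0)+O(a)$, and $\partial_tU$ and $\nabla U$ are $O(\gamma)$. Multiply by $S(U)R$ and use \eqref{diss}:
\begin{align*}
\frac d{dt}\int S(U)R\cdot R
&\le C\gamma\|R\|^2-2\nu\|j_R\|^2+2\|f\|\|j_R\|+C(a\|f\|+\|\mathcal R\|)\|R\|\\
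&\le C\gamma\|R\|^2+C\|f\|^2+C\gamma^{-1}\|\mathcal R\|^2.
\end{align*}
Gronwall's inequality gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm.inst}}
Suppose the theorem fails for some $\eps>0$. Then all smooth admissible data with $\|U(0)\|_s\le\eps$ give solutions with
\begin{equation}\label{contr}
\|U(t)\|_s\le1/\eps
\end{equation}
for as long as they exist. Fix a large number $\theta$, to be chosen at the end. Unless stated otherwise, constants may depend on $\eps$ and $\theta$.

\medskip
\emph{Step 1. The data.} Since $\bB\notin\cD_r$ and $s=2r+3$, there is a sequence of $k\in\Z^3$ with
\[
K\to\infty,\qquad K^{s-1}\beta^2\to0.
\]
(If $k\cdot\bB=0$ for some $k\ne0$, take its multiples.) All limits below are along this sequence. Let $\zeta$ be a unit vector orthogonal to $k$ and $\bB$. Put $K'=K^{s-1}$, so that $K/K'\to0$, and let $k'$ be a lattice point nearest to $K'\zeta$. The vectors $k/K$ and $k'/K'$ are asymptotically orthonormal. Let $\zeta'$ be a unit vector orthogonal to $k$ and $k'$. With a small constant $c=c(s)>0$, set
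\[
a=c\eps K^{-s},\qquad a'=c\eps(K')^{-s},\qquad\gamma=aK.
\]
The quantity $|\zeta'\times\bB|$ is the length of the projection of $\bB$ onto the plane of $k$ and $k'$, so it is at most $C(\beta+1/K')$. Consequently
\begin{equation}\label{scales}
\beta^2/\gamma\to0,\qquad|\zeta'\times\bB|^2/\gamma\to0,\qquad aK'\to0,\qquad a'K'\le\gamma\to0.
\end{equation}
Write $y=k\cdot x$ and $y'=k'\cdot x$. Let $U^0$ and $U^1$ be the solutions with $\rho_\al=0$ and $D=b=0$ at $t=0$, and with initial velocities
\[
v^0_i=v^0_e=a\zeta\sin y,\qquad v^1_i=v^1_e=a\zeta\sin y+a'\zeta'\sin y'.
\]
For small $c$, both solutions satisfy \eqref{contr}.

\medskip
\emph{Step 2. Uniform bounds.} By uniqueness and translation invariance, $U^0$ is a periodic function of $y$, and $U^1$ is a periodic function of $(y,y')$. For $l\in\Z^2$ we have $|l_1k+l_2k'|\ge K|l|/2$. As $s>2$, \eqref{contr} and the Cauchy--Schwarz inequality on $\Z^2$ give, for both solutions,
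\[
\Big\|U-\int U\Big\|_{L^\infty}\le Ca,\qquad\|\nabla U\|_{L^\infty}\le C\gamma.
\]
In particular $n_\al=1+O(a)$. Define $H_\al$ by $H_\al''(n)=p_\al'(n)/n$ and $H_\al(1)=H_\al'(1)=0$. The energy identity of \eqref{EM} is
\[
\frac d{dt}\int\Big(\sum_\al\big(\tfrac12m_\al n_\al|v_\al|^2+H_\al(n_\al)\big)+\tfrac12|D|^2+\tfrac12|b|^2\Big)=-\nu\int n_in_e|j|^2.
\]
It bounds the mean of $U$ by $Ca$. Hence both solutions are global, and
\begin{equation}\label{unif}
\|U\|_{L^\infty}\le Ca,\qquad\|\nabla U\|_{L^\infty}\le C\gamma,\qquad\int_0^\infty\|j\|^2dt\le Ca^2.
\end{equation}

\medskip
\emph{Step 3. The shear flow persists.} Define a time-independent $\bar U$ by $\bar v_i=\bar v_e=\bar v=a\zeta\sin y$, $\bar b=0$ and
\[
\bar D=\frac{\bar v\cdot z}{1+T_*K^2}\,\om,\qquad\bar\rho_i=\frac{T_e}T\nabla\cdot\bar D,\qquad\bar\rho_e=-\frac{T_i}T\nabla\cdot\bar D.
\]
The continuity equations and Faraday's law hold exactly. By \eqref{cross},
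\[
T_\al\nabla\bar\rho_\al-q_\al(\bar D+\bar v\times\bB)=-q_\al(\bar v\times\bB)_\perp.
\]
So $\bar U$ solves \eqref{ref} with errors $|f|\le\beta a$ and $|\mathcal R|\le Ca^2$. Also $\|U^0(0)-\bar U\|\le Ca/K$. By Lemma \ref{lem.comp} and \eqref{scales},
\[
\|U^0-\bar U\|^2\le Ca^2(K^{-2}+\beta^2/\gamma)=o(a^2)\qquad\text{on }[0,\theta/\gamma].
\]
As a function of $y$, $U^0/a$ is bounded in $H^s(\T)$, by \eqref{contr} and \eqref{unif}. Interpolation gives, uniformly on this time interval,
\begin{equation}\label{shear}
\|v^0-a\zeta\sin y\|_{C^1_y}=o(a).
\end{equation}

\medskip
\emph{Step 4. The transported phase.} Let $\varphi$ solve $\partial_t\varphi+v^0\cdot\nabla\varphi=0$ with $\varphi(0)=y'$. Then $\varphi=y'+\phi(t,y)$, where $\phi$ is periodic in $y$, $\phi(0)=0$, and
\[
\big(\partial_t+(k\cdot v^0)\partial_y\big)\phi_y=-(k\cdot\partial_yv^0)\phi_y-k'\cdot\partial_yv^0.
\]
By \eqref{shear}, $k\cdot v^0=o(\gamma)$ in $C^1_y$, and $k'\cdot\partial_yv^0=aK'(\cos y+o(1))$. The characteristics thus move by $o(1)$ during $[0,\theta/\gamma]$. Integrating along them gives
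\begin{equation}\label{phase}
\phi_y(t,y)=-taK'(\cos y+o(1)),\qquad|\nabla\varphi|\le CK'.
\end{equation}

\medskip
\emph{Step 5. The short wave is transported.} Let $\psi=a'\sin\varphi$, and obtain $\bar U^1$ from $U^0$ by adding $\psi\zeta'$ to both velocities. The derivative $\zeta'\cdot\nabla$ annihilates $\psi$ and $U^0$. Hence $\bar U^1$ satisfies the continuity equations and Faraday's law exactly. Since $m_\al(v^0_\al-v^0)=q_\al m_*j^0$, the error in the momentum equations is exactly $q_\al f$, where
\[
f=m_*(j^0\cdot\nabla\psi)\zeta'-\psi\,\zeta'\times(\bB+b^0).
\]
The only other error is $\mathcal R=(\rho^0_i-\rho^0_e)\psi\zeta'$, in the equation for $D$. By \eqref{unif}, \eqref{phase} and \eqref{scales},
\[
\int_0^{\theta/\gamma}\big(\|f\|^2+\gamma^{-1}\|\mathcal R\|^2\big)dt
\le Ca'^2\Big((aK')^2+\frac{|\zeta'\times\bB|^2+a^2}\gamma+\frac1{K^2}\Big)=o(a'^2).
\]
Also $|\nabla\psi|\le C\gamma$ and $\bar U^1(0)=U^1(0)$. Lemma \ref{lem.comp} shows that, at time $t=\theta/\gamma$,
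\begin{equation}\label{g}
g:=\zeta'\cdot(v^1-v^0)/a'=\sin\varphi+o(1)\qquad\text{in }L^2.
\end{equation}

\medskip
\emph{Step 6. Contradiction.} For large $K$ we have $\|g\|\le2$, while \eqref{contr} gives $\|g\|_s\le C_3(K')^s$. By interpolation, $\|\nabla g\|\le C_4K'$. The constants $C_3$ and $C_4$ do not depend on $\theta$. For $h=\om/(\theta K')$ it follows that
\[
\|g(\cdot+h)-g\|\le C_4/\theta.
\]
On the other hand, $k'\cdot h\to0$ and $k\cdot h=K/(\theta K')\to0$. So \eqref{phase} gives $\varphi(x+h)-\varphi(x)=-\cos y+o(1)$, uniformly in $x$. The map $x\mapsto(y,y')$ from $\T^3$ onto $\T^2$ preserves the normalized measures. Using \eqref{g} and averaging first in $y'$, we find
\[
\lim\|g(\cdot+h)-g\|^2=\frac1\pi\int_0^{2\pi}\sin^2\Big(\frac{\cos y}2\Big)dy>0.
\]
The right side is an absolute constant. For large $\theta$ this is a contradiction.\qed

\section{General systems on almost every torus}\label{s6}

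Consider any system \eqref{abs} with property (S), for $U\in\R^n$ near $0$, in $d$ space dimensions. Let $\mathcal C(\partial)$ be a matrix differential operator with constant real coefficients, possibly zero. Let $\Phi$ be a smooth vector-valued function with $\Phi(0)=0$. We assume that on every flat torus the constraint $\mathcal C(\partial)U=0$ is propagated by the system and by its linearization, and that constrained solutions conserve $\int\Phi(U)$. Put
\[
X_\xi=\ker\mathcal C(\ii\xi)\quad(\xi\ne0),\qquad X_0=\ker\mathcal C(0)\cap\ker\Phi'(0).
\]
These spaces are invariant under $M(\xi)$. For $X_0$, this follows by linearizing the conservation law on solutions that are constant in space.

\begin{theorem}\label{thm.gen}
Suppose that $M(\xi)|_{X_\xi}$ has no eigenvalue on the imaginary axis for $\xi=0$ and for one value $\xi=\xi_0\ne0$. Then there is $\ell>0$ such that the following holds for almost every $\Gamma\in GL_d(\R)$ and every $s>\ell+1$. On the torus with frequency lattice $\Gamma\Z^d$, all sufficiently small data in $H^s$ with $\mathcal C(\partial)U_0=0$ and $\int\Phi(U_0)=0$ generate global solutions satisfying \eqref{concl}.
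\end{theorem}

If no such $\xi_0$ exists, the linearized system has undamped modes on every torus.

\begin{proof}
Use the inner product defined by $S(0)$, and let $L=-\frac12(Q'(0)+Q'(0)^*)\ge0$. As in the Kalman rank formulation of \cite{BZ}, consider the nonnegative matrix polynomial
\[
\mathcal G(\xi)=\mathcal C(\ii\xi)^*\mathcal C(\ii\xi)+\sum_{p=0}^{n-1}(M(\xi)^*)^pLM(\xi)^p.
\]
By the Cayley--Hamilton theorem, $\ker\mathcal G(\xi_0)$ is an $M(\xi_0)$-invariant subspace of $X_{\xi_0}\cap\ker L$. An eigenvector in it would have an imaginary eigenvalue. Hence $\det\mathcal G(\xi_0)>0$.

Let $U\in X_\xi$ and $F=(\ii\tau-M(\xi))U$. If $|\tau|\ge|M(\xi)|+1$, then $|U|\le|F|$. Otherwise $M^pU=(\ii\tau)^pU+O(\langle\xi\rangle^{p-1}|F|)$, and so
\[
(\mathcal GU|U)\le C\langle\xi\rangle^{2n}\big(|F|^2+(LU|U)\big).
\]
The least eigenvalue of $\mathcal G$ is at least $\det\mathcal G/|\mathcal G|^{n-1}$. Thus, whenever $\det\mathcal G(\xi)>0$, Lemma \ref{lem.obs} applies with $\mathcal O=0$ and $\Lambda=1+C\langle\xi\rangle^{n_1}/\det\mathcal G(\xi)$, for a fixed $n_1$.

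Let $n_2$ be the degree of $\det\mathcal G$. If $n_2\ge1$, choose a direction in which its leading homogeneous part does not vanish. Factoring in that variable shows that each line in this direction meets $\{\det\mathcal G\le h\}$ in a set of length at most $Ch^{1/n_2}$. Given $0\ne l\in\Z^d$, pick $q$ with $l_q\ne0$ and move the $q$-th column of $\Gamma$ in that direction. By Fubini's theorem, the matrices in a bounded set with $\det\mathcal G(\Gamma l)\le h$ have measure at most $Ch^{1/n_2}$, uniformly in $l$. The Borel--Cantelli lemma now shows that, for almost every $\Gamma$,
\[
\det\mathcal G(\Gamma l)\ge\lambda|l|^{-n_2(d+1)}\qquad\text{for all }l\ne0.
\]
This is also true if $n_2=0$.

For such $\Gamma$, and with $\ell_0=n_1+(n_2+1)(d+1)$, we obtain
\[
\big|e^{tM(k)}|_{X_k}\big|\le C\exp(-\lambda t\langle k\rangle^{-\ell_0}),\qquad k\in\Gamma\Z^d.
\]
The case $k=0$ holds by assumption. The left side of \eqref{H} is then at most $C(1+t)^{-\sigma/\ell_0}\sum_k\langle k\rangle^{-\sigma}$. So \eqref{H} holds with $\ell=2\ell_0$ for all $\sigma>d$. The constraint and the identity $\int\Phi(U)=0$ give \eqref{constr}, and Proposition \ref{prop} applies.
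\end{proof}

As an example, replace the friction in \eqref{EM} by a drag $-\nu n_eu_e$ on the electrons alone, and take $w=0$ and $\Phi=[\rho_i,b]$. An eigenvector in $X_\xi$ with eigenvalue $\ii\tau$ has $v_e=0$. If $\tau\ne0$ or $\xi=0$, then $\rho_e$, $D$, $b$, $v_i$ and $\rho_i$ vanish in turn. If $\tau=0$ and $\xi\cdot\bB\ne0$, the curl of the ion equation gives $v_i=0$. Then $b=0$ and $\ii T_\al\rho_\al\xi=q_\al D$, and Gauss's law forces $D=0$ and $\rho_\al=0$. Thus for every $\bB\ne0$, a drag on one species gives global small solutions, with no restriction on the vorticity, on almost every torus.

\end{document}
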